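\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\PP{{\mathcal P}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{A SHORT PROOF OF THE CARTAN-NOCHKA SECOND MAIN THEOREM FOR HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In 2009, Dethloff, Tan and Thai extended the Cartan-Nochka theorem, with truncated counting functions, to hypersurfaces in subgeneral position in a smooth projective variety. We give a short proof of their theorem, based on the exchange of basis vectors and on convexity. It needs only the first of their two position conditions, and it gives a smaller truncation level, which is independent of the number of hypersurfaces.
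\end{abstract}

\noindent{\small Mathematics Subject Classification 2020: Primary 32H30; Secondary 30D35.}

\noindent{\small Key words and phrases: Second Main Theorem, Nochka weights, truncation.}

\section{Introduction and statements}
For a holomorphic curve $f:\C\to\C P^M$ we fix a reduced representation $(f_0:\cdots:f_M)$, and we write $\Vert f\Vert:=\max_i|f_i|$ and
$$T_f(r):=\int_0^{2\pi}\log\Vert f(re^{i\theta})\Vert\,\frac{d\theta}{2\pi}.$$
If $\varphi\not\equiv0$ is an entire function, $\nu_\varphi(z)$ is its order of vanishing at $z$, and
$$N^{[L]}_\varphi(r):=\int_1^r\sum_{|z|<t}\min\{\nu_\varphi(z),L\}\,\frac{dt}{t}\qquad(r>1).$$
No superscript is written when $L=\infty$. By Jensen's formula, $N_\varphi(r)$ differs by a constant from the mean of $\log|\varphi|$ over the circle $|z|=r$. For a hypersurface $D$ defined by a form $Q$, we put $N_f^{[L]}(r,D):=N^{[L]}_{Q(f)}(r)$. A statement preceded by $\Vert$ is asserted for all $r>1$ outside a set of finite measure, and $[x]$ is the integer part of $x$.

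We fix a smooth irreducible projective variety $V\subset\C P^M$ of dimension $n\geq1$. A curve $f:\C\to V$ is \emph{algebraically nondegenerate} if its image is Zariski dense in $V$.

\begin{definition}\label{D}
Let $q>N\geq n$. Hypersurfaces $D_1,\dots,D_q$ of $\C P^M$, none of which contains $V$, are in $N$-subgeneral position in $V$ if every point of $V$ lies on $D_j$ for at most $N$ indices $j$.
\end{definition}

This is condition (i) of \cite[Definition 1.1]{DTT}. That definition imposes a second requirement:
\begin{itemize}
\item[(ii)] if a subfamily $\{D_j\}_{j\in J}$ is in general position in $V$ and $Y:=V\cap\bigcap_{j\in J}D_j$ is not empty, then one component of $Y$ of maximal dimension is contained in all those $D_i$ for which $\dim(Y\cap D_i)=\dim Y$.
\end{itemize}

The Second Main Theorem for hyperplanes in general position goes back to Cartan \cite{C}. The following extension, which he conjectured, was obtained in 1983 by attaching suitable weights to the hyperplanes \cite{N}; see \cite{Vo} and \cite[Section 4]{RW1} for simplified proofs.

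\begin{theorem}[Nochka]\label{ThN}
If $f:\C\to\C P^n$ is linearly nondegenerate and the hyperplanes $H_1,\dots,H_q$ are in $N$-subgeneral position, then for each $\epsilon>0$
$$\Big\Vert\ (q-2N+n-1-\epsilon)T_f(r)\leq\sum_{j=1}^qN_f^{[n]}(r,H_j).$$
\end{theorem}

Ru \cite{R1,R2} treated hypersurfaces in general position, following the arithmetic work of Corvaja-Zannier \cite{CZ} and Evertse-Ferretti \cite{EF,EF2}. In 2009, Dethloff, Tan and Thai \cite[Theorem 1.4]{DTT} combined his method with that of Nochka.

\begin{theorem}[Dethloff-Tan-Thai]\label{ThDTT}
Suppose that $f:\C\to V$ is algebraically nondegenerate, and that $D_1,\dots,D_q$ $(q\geq2N-n+1)$ are hypersurfaces of degrees $d_1,\dots,d_q$ which are in $N$-subgeneral position in $V$ and satisfy {\rm(ii)}. For each $\epsilon>0$ one has
$$\Big\Vert\ (q-2N+n-1-\epsilon)T_f(r)\leq\sum_{j=1}^q\frac1{d_j}N_f^{[L_j]}(r,D_j)$$
with positive integers $L_j$ given explicitly in terms of $n,\deg V,N,d_1,\dots,d_q,q,\epsilon$.
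\end{theorem}

Their proof derives from (ii) that the codimension of intersections is submodular, and then carries out Nochka's construction. It also uses the general form of Cartan's theorem and, twice, the Evertse-Ferretti estimate of Hilbert weights by Chow weights.

Without (ii), Quang \cite{Q} proved a truncated inequality with $(N-n+1)(n+1)$ in place of $2N-n+1$, and Heier-Levin \cite{HL} proved an untruncated one with $\frac32(2N-n+1)$ under a B\'ezout hypothesis. Very recently Ru and Wang \cite{RW2} reached the constant $2N-n+1$ without (ii). They estimate increments of Hilbert weights by decomposing the standard monomials of initial ideals, and then solve a variational problem. Their theorem is stated without truncation, and the constant in their estimate is not made explicit.

The purpose of this paper is to give a short proof of Theorem \ref{ThDTT}. Condition (ii) plays no role in it, so what we prove is the following.

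\begin{theorem}\label{Main}
Suppose that $f:\C\to V$ is algebraically nondegenerate, and that the hypersurfaces $D_1,\dots,D_q$, of degrees $d_1,\dots,d_q$, are in $N$-subgeneral position in $V$. Put $d:=\max_jd_j$. For each $\epsilon>0$ there is a positive integer $L$, depending only on $n,\deg V,N,d,\epsilon$, such that
\begin{equation}\label{smt}
\Big\Vert\ (q-2N+n-1-\epsilon)T_f(r)\leq\sum_{j=1}^q\frac1{d_j}N_f^{[L]}(r,D_j).
\end{equation}
\end{theorem}

\begin{proposition}\label{Level}
In Theorem \ref{Main} one may take $L:=\deg V\binom{m+n}{n}-1$, where
\begin{equation}\label{const}
\rho:=d^{n+1}\deg V,\qquad m:=\rho+\Big[\frac{(2N+2)(\rho-1)}{\epsilon}\Big].
\end{equation}
For $\epsilon\leq1$ and $q>2N-n+1$, this $L$ is smaller than the bound for each $L_j$ given in \cite[Proposition 1.5]{DTT}.
\end{proposition}

For $q\leq 2N-n+1$, inequality (\ref{smt}) holds trivially at every level. For hyperplanes in $V=\C P^n$ we have $\rho=m=1$ and $L=n$. The proof uses the nondegeneracy of $f$ only for forms of degree at most $m$, so it proves Theorem \ref{ThN} as well.

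The proof has three steps. In Section 2 we attach Nochka weights to any compact convex set with a certain augmentation property. In Section 3 we record, for bases of the forms of degree $m$ on $V$, how often the equation of each $D_j$ occurs as a factor. The convex hull of the resulting vectors has the augmentation property, by the Nullstellensatz and the exchange of one basis vector at a time. In Section 4 one Wronskian gives the inequality together with its truncation. We need no Chow forms, initial ideals or submodularity, and no reduction to equal degrees. Apart from textbook algebraic geometry, we quote only the lemma on the logarithmic derivative.

The closest earlier work is \cite{RW2}, where convexity already takes the place of submodularity. Our Proposition \ref{Weights} and Lemma \ref{Exchange} play the parts of Proposition 2.4 and Lemma 2.1 of that paper, with different statements and proofs. The use of highly divisible bases comes from \cite{CZ,EF,R1}, and bases with cofactors of bounded degree occur, for $V=\C P^n$, in \cite[Proposition 3.5]{RW1}. Our convex hull is a variant of the state polytope \cite{BM}. Raising all free weights together until a constraint becomes tight is a familiar device for polymatroids \cite{F}. The Wronskian argument is Cartan's.

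We close with an example in which (ii) fails. In $\C P^2$ let $D_1=\{x_0x_1=0\}$, $D_2=\{x_0=0\}$, $D_3=\{x_1=0\}$, and let $D_4,\dots,D_q$ be general lines. Both $D_2$ and $D_3$ meet $D_1$ in a curve, but no component of $D_1$ lies in both. Theorem \ref{Main} still applies with $N=3$, and gives the coefficient $q-5-\epsilon$.

\section{Nochka weights for convex sets}
In this section $q>N\geq1$ are integers, $\kappa$ is a real number with $0<\kappa\leq N+1$, and $h:=N+1-\kappa$. The letters $R,S,T,U$ denote subsets of $\{1,\dots,q\}$. For $\sigma\in\R^q$ we write $\sigma(R):=\sum_{j\in R}\sigma_j$.

\begin{proposition}\label{Weights}
Let $\PP\subset[0,1]^q$ be nonempty, compact and convex. Assume that for every $\sigma\in\PP$ and every $R$ there is $\tau\in\PP$ with
\begin{equation}\label{aug}
\tau\geq\sigma\ \text{ on }R\qquad\text{and}\qquad\tau(R)\geq\min\{\kappa,\ \#R-h\}.
\end{equation}
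Then there are numbers $\omega_1,\dots,\omega_q,\Theta$ such that
\begin{itemize}
\item[\rm(a)] $0\leq\omega_j\leq\Theta\leq1$ for all $j$;
\item[\rm(b)] $\sum_{j=1}^q(\Theta-\omega_j)\leq\Theta(2N+2-\kappa)-\kappa$;
\item[\rm(c)] if $\#R\leq N$, then some $\sigma\in\PP$ satisfies $\sigma\geq\omega$ on $R$.
\end{itemize}
\end{proposition}

\begin{proof}
Given $\omega\in\R_{\geq0}^q$, we say that $\sigma\in\PP$ \emph{covers} $R$ if $\sigma\geq\omega$ on $R$. We call $R$
\begin{itemize}
\item \emph{light} if $\#R\leq N$ or $\omega(R)<\kappa$;
\item \emph{tight} if every $\sigma\in\PP$ which covers $R$ equals $\omega$ on $R$.
\end{itemize}
Both properties depend only on $\omega|_R$. Subsets of light sets are light, and unions of tight sets are tight.

Call $\omega$ \emph{admissible} if every light set has a cover. This is a closed condition because $\PP$ is compact, and it implies $\omega_j\leq1$ because singletons are light. If $\omega$ is admissible and $R$ is light and tight, then (\ref{aug}), applied to a cover of $R$, gives $\omega(R)\geq\min\{\kappa,\#R-h\}$. For $\#R>N$ this minimum is $\kappa$, which is impossible for a light set. Hence
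\begin{equation}\label{tight}
\#R\leq N\quad\text{and}\quad\#R-\omega(R)\leq h\qquad\text{if $R$ is light and tight.}
\end{equation}

Consider the triples $(S,\omega,\Theta)$ in which $\omega$ is admissible, $S$ is light and tight, $\omega_j\leq\Theta$ for $j\in S$, and $\omega_j=\Theta$ for $j\notin S$. One such triple is $(\varnothing,0,0)$. In each of them $\#S<q$ by (\ref{tight}), so $\Theta\leq1$. Choose a triple with $\#S$ maximal. Then, keeping $S$ and $\omega|_S$ fixed, make $\Theta$ maximal. Properties (a) and (c) hold, and it remains to prove (b).

For each light set $T$, choose a cover $\sigma$ for which $R_T:=\{j\in T:\sigma_j=\omega_j\}$ is as small as possible. If $\tau$ covers $R_T$, then for small $t>0$ the point $(1-t)\sigma+t\tau$ covers $T$, and within $T$ it equals $\omega$ exactly on $\{j\in R_T:\tau_j=\omega_j\}$. By minimality, $\tau=\omega$ on $R_T$. Thus $R_T$ is light and tight. If all the $R_T$ were contained in $S$, a slight increase of $\Theta$ would leave every light set covered and would create no new light set, contrary to the choice of $\Theta$. So some light and tight set $R$ is not contained in $S$.

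The set $U:=R\cup S$ is tight. By the maximality of $\#S$ it is not light, so $\omega(U)\geq\kappa$. Since all $1-\omega_j$ are nonnegative, (\ref{tight}) for $R$ and for $S$ gives $\#U-\omega(U)\leq2h$. Therefore
$$\sum_{j=1}^q(\Theta-\omega_j)=\Theta\,\#U-\omega(U)\leq2h\Theta-(1-\Theta)\,\omega(U)\leq\Theta(2h+\kappa)-\kappa.$$
As $2h+\kappa=2N+2-\kappa$, this is (b).
\end{proof}

\section{Some lemmas}
Let $D_1,\dots,D_q$ be as in Theorem \ref{Main}, with defining forms $Q_1,\dots,Q_q$, and let $\rho$ and $m$ be given by (\ref{const}). Let $A=\bigoplus_tA_t$ be the homogeneous coordinate ring of $V$, and put $H(t):=\dim A_t$, which is $0$ for $t<0$. Since $A$ is a domain, $H$ is nondecreasing.

The first two lemmas are effective versions of the growth of the Hilbert function and of the Nullstellensatz. The first inequality of Lemma \ref{Hilbert} is known \cite{Ch}, and the proof of Lemma \ref{Null} follows an argument of Vasconcelos \cite{Va}.

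\begin{lemma}\label{Hilbert}
For every integer $u\geq0$,
$$H(u)\leq\deg V\binom{u+n}{n}\qquad\text{and}\qquad(n+1)\sum_{t<u}H(t)\leq uH(u).$$
\end{lemma}

\begin{proof}
We use induction on $n\geq0$. For its sake we allow $V$ to be any smooth projective set of pure dimension $n$, and $H(t)=\dim E_t$ for any graded $\C[x_0,\dots,x_M]$-submodule $E$ of $\bigoplus_{t\geq0}H^0(V,\O(t))$. Let $\ell$ be a general linear form. If $n=0$, multiplication by $\ell$ is injective, so $H(t)\leq H(u)\leq\deg V$ for $t\leq u$, and both claims follow.

Let $n\geq1$. By Bertini's theorem, $\ell$ cuts out on $V$ a smooth divisor $V'$, and $\deg V'=\deg V$. For $i,s\geq0$ put
$$E^i_s:=\{g|_{V'}:\ g\in H^0(V,\O(s)),\ \ell^ig\in E\},\qquad e(i,s):=\dim E^i_s.$$
The induction hypothesis applies to each module $E^i=\bigoplus_sE^i_s$, and $E^i\subset E^{i+1}$. The subspaces $E_t\cap\ell^iH^0(V,\O(t-i))$, $0\leq i\leq t+1$, decrease from $E_t$ to $0$ with successive quotients $E^i_{t-i}$. Hence $H(t)=\sum_{i+s=t}e(i,s)$. The first claim now follows from $\sum_{s=0}^u\binom{s+n-1}{n-1}=\binom{u+n}{n}$. For the second, the induction hypothesis and the inclusions $E^i\subset E^{i+1}$ give
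$$s\,e(i,s)\geq n\sum_{s'<s}e(i,s'),\qquad i\,e(i,s)\geq\sum_{i'<i}e(i',s).$$
Adding these and summing over $i+s=u$, we get $uH(u)\geq(n+1)\sum_{t<u}H(t)$.
\end{proof}

\begin{lemma}\label{Null}
If $J\subset\{1,\dots,q\}$ and $\#J>N$, then the ideal $I\subset A$ generated by the $Q_j$ $(j\in J)$ contains $A_t$ for all $t\geq\rho$.
\end{lemma}

\begin{proof}
The elements of $I\cap A_d$ have no common zero on $V$, so neither do $n+1$ general ones $F_0,\dots,F_n$. By Noether normalization, $B:=\C[F_0,\dots,F_n]$ is a polynomial ring and $A$ is a finite $B$-module. Its rank is
$$\lim_{u\to\infty}\frac{\sum_{t\leq u}\dim A_t}{\sum_{t\leq u}\dim B_t}=d^{n+1}\deg V=\rho.$$
As $B$ is integrally closed, every $\ell\in A_1$ satisfies a monic equation over $B$ of some degree $k\leq\rho$. The homogeneous part of degree $k$ of this equation shows that $\ell^k\in(F_0,\dots,F_n)\subset I$. So $\ell^\rho\in I$, and the $\rho$-th powers of linear forms span $A_\rho$.
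\end{proof}

By a \emph{factored basis} we mean a basis $s_1,\dots,s_{H(m)}$ of $A_m$ together with factorizations
$$s_i=Q_1^{a_{i1}}\cdots Q_q^{a_{iq}}\,g_i\qquad(a_{ij}\geq0,\ g_i\in A\text{ homogeneous}).$$
The exponents need not be maximal. The \emph{type} of a factored basis is the vector $\sigma\in\R^q$ given by
$$\sigma_j:=\frac{d_j}{b}\sum_ia_{ij},\qquad\text{where}\quad b:=\frac{mH(m)}{n+1}.$$
Since $a_{ij}\leq m$, there are finitely many types. Let $\PP$ be their convex hull.

\begin{lemma}\label{Exchange}
The set $\PP$ satisfies the hypotheses of Proposition \ref{Weights} with
$$\kappa:=(n+1)\frac{m-\rho+1}{m}.$$
\end{lemma}

\begin{proof}
We have $0<\kappa\leq n+1\leq N+1$. The bound $\sigma_j\leq1$ and property (\ref{aug}) pass to convex combinations, so it suffices to check them when $\sigma$ is the type of a factored basis.

For $1\leq t\leq m$, the $s_i$ with $d_ja_{ij}\geq t$ are linearly independent elements of $Q_j^kA_{m-kd_j}$, where $k=\lceil t/d_j\rceil$. So there are at most $H(m-t)$ of them. Summing over $t$ and using Lemma \ref{Hilbert}, we get $b\sigma_j\leq\sum_{t<m}H(t)\leq b$. Thus $\PP\subset[0,1]^q$.

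Given $R$, let $J:=R$ if $\#R>N$; otherwise choose $J\supset R$ with $\#J=N+1$. Absorb the factors $Q_j$ with $j\notin J$ into the $g_i$. If some $g_i$ has degree at least $\rho$, then $g_i=\sum_{j\in J}Q_jg_{ij}$ with homogeneous $g_{ij}$, by Lemma \ref{Null}. This writes $s_i$ as the sum of the elements
$$Q_1^{a_{i1}}\cdots Q_q^{a_{iq}}\cdot Q_j\,g_{ij}\in A_m\qquad(j\in J).$$
One of them lies outside the span of the other basis vectors. We exchange $s_i$ for it, and obtain a factored basis in which one exponent has gone up by $1$. After finitely many exchanges all the $g_i$ have degree less than $\rho$. The type $\tau$ of the final basis satisfies $\tau\geq\sigma$ on $J$, and
$$b\,\tau(J)=\sum_i(m-\deg g_i)\geq(m-\rho+1)H(m)=b\kappa.$$
Since $\tau_j\leq1$, it follows that $\tau(R)\geq\kappa-\#(J\setminus R)=\min\{\kappa,\#R-h\}$.
\end{proof}

Finally we recall the lemma on the logarithmic derivative.

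\begin{lemma}[{\cite[Theorem 3.1]{Ha}}]\label{LLD}
If $\varphi$ is a nonconstant meromorphic function on $\C$, with Nevanlinna characteristic $T(r,\varphi)$, then for every $k\geq1$
$$\Big\Vert\ \int_0^{2\pi}\log^+\Big|\frac{\varphi^{(k)}}{\varphi}(re^{i\theta})\Big|\frac{d\theta}{2\pi}=o(T(r,\varphi)).$$
\end{lemma}

\section{Proof of Theorem \ref{Main}}
We keep the notation of Section 3. Let $\omega$ and $\Theta$ be given by Proposition \ref{Weights} and Lemma \ref{Exchange}, and let $L$ be as in Proposition \ref{Level}. By Lemma \ref{Hilbert}, $L\geq H(m)-1$. Scale the $Q_j$ so that $|Q_j(x)|\leq\Vert x\Vert^{d_j}$, and define nonnegative functions on $\C$ by
$$\lambda_j:=\frac1{d_j}\log\frac{\Vert f\Vert^{d_j}}{|Q_j(f)|},\qquad\mu_j:=\frac1{d_j}\big(\nu_{Q_j(f)}-L\big)^+.$$

Let $W$ be the Wronskian of the entire functions obtained by evaluating a fixed basis of $A_m$ at $f$. We have $W\not\equiv0$ by the nondegeneracy of $f$, and a change of basis multiplies $W$ by a nonzero constant. For each type choose one factored basis $(s_i)$, and put
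$$\Lambda:=\sum\log^+\frac{|W|}{\prod_i|s_i(f)|},$$
the sum being over these finitely many bases. Up to a constant factor, $W/\prod_is_i(f)$ equals $\det\big(\varphi_i^{(k-1)}/\varphi_i\big)_{1\leq i,k\leq H(m)}$, where $\varphi_i:=s_i(f)/s_1(f)$. As $T(r,\varphi_i)\leq mT_f(r)+O(1)$ and $T_f(r)\to\infty$, Lemma \ref{LLD} gives
\begin{equation}\label{small}
\Big\Vert\ \int_0^{2\pi}\Lambda(re^{i\theta})\frac{d\theta}{2\pi}=o(T_f(r)).
\end{equation}

Let $(s_i)$ be the chosen basis of type $\sigma$. Its factorization shows that $\log|s_i(f)|\leq m\log\Vert f\Vert-\sum_ja_{ij}d_j\lambda_j+O(1)$. Summing over $i$, we get, outside a discrete subset of $\C$,
\begin{equation}\label{size}
b\sum_{j=1}^q\sigma_j\lambda_j\leq mH(m)\log\Vert f\Vert-\log|W|+\Lambda+O(1).
\end{equation}
The Wronskian involves only derivatives of order at most $L$, and the function $x\mapsto(x-L)^+$ is superadditive on $[0,\infty)$. Hence, at every point of $\C$,
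\begin{equation}\label{order}
b\sum_{j=1}^q\sigma_j\mu_j=\sum_{i,j}a_{ij}\big(\nu_{Q_j(f)}-L\big)^+\leq\sum_i\big(\nu_{s_i(f)}-L\big)^+\leq\nu_W.
\end{equation}
In (\ref{size}) and (\ref{order}) the leftmost term is linear in $\sigma$, and the rightmost is independent of $\sigma$. So the inequalities between these terms hold for all $\sigma\in\PP$.

If $\#J=N+1$, the continuous function $\max_{j\in J}|Q_j(x)|^{1/d_j}/\Vert x\Vert$ has a positive minimum on $V$. So there is a constant $C\geq0$ such that, for every $z\in\C$, the set $R:=\{j:\lambda_j(z)>C\}$ has at most $N$ elements. For $j\notin R$ we have $\lambda_j(z)\leq C$ and $\mu_j(z)=0$. By (c), some $\sigma\in\PP$ satisfies $\sigma\geq\omega$ on $R$. Therefore
$$b\sum_{j=1}^q\omega_j\lambda_j\leq mH(m)\log\Vert f\Vert-\log|W|+\Lambda+O(1),\qquad b\sum_{j=1}^q\omega_j\mu_j\leq\nu_W.$$
We average the first inequality over $|z|=r$, using Jensen's formula and (\ref{small}), and we pass to counting functions in the second. This gives
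\begin{align*}
\Big\Vert\ \sum_{j=1}^q\omega_j\Big(T_f(r)-\frac1{d_j}N_f(r,D_j)\Big)&\leq(n+1+o(1))T_f(r)-\frac1bN_W(r),\\
\sum_{j=1}^q\frac{\omega_j}{d_j}\Big(N_f(r,D_j)-N_f^{[L]}(r,D_j)\Big)&\leq\frac1bN_W(r).
\end{align*}
Adding these, and using $\omega_j\leq\Theta$, we obtain
\begin{equation}\label{weighted}
\Big\Vert\ \Big(\sum_{j=1}^q\omega_j-n-1-o(1)\Big)T_f(r)\leq\Theta\sum_{j=1}^q\frac1{d_j}N_f^{[L]}(r,D_j).
\end{equation}

Put $p:=2N+2-\kappa$. By (b) we have $\sum_j\omega_j\geq\Theta(q-p)+\kappa$. The left side of (b) is nonnegative, so also $\Theta\geq\kappa/p>0$. Hence
\begin{align*}
\frac1\Theta\Big(\sum_{j=1}^q\omega_j-n-1\Big)&\geq q-p-\frac{n+1-\kappa}{\Theta}\geq q-\frac{(n+1)p}{\kappa}\\
&=q-2N+n-1-\frac{(2N+2)(\rho-1)}{m-\rho+1}.
\end{align*}
By (\ref{const}) the last fraction is less than $\epsilon$. Dividing (\ref{weighted}) by $\Theta$ therefore gives (\ref{smt}). This proves Theorem \ref{Main} with the stated value of $L$, and with it Theorem \ref{ThDTT}. \hfill$\square$

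\medskip
It remains to check the last assertion of Proposition \ref{Level}. Let $\delta$ be the least common multiple of the $d_j$. The bound for $L_j$ in \cite{DTT} is $[d_j(K-1)/\delta+1]$, where
$$K:=\binom{q+m_0-1}{m_0},\qquad m_0:=\Big[\frac{4\delta^{n+1}q(2n+1)(2N-n+1)\deg V}{\epsilon}\Big]+1.$$
For $\epsilon\leq1$ we have $m\leq(2N+3)\rho/\epsilon\leq m_0$ and $m_0\geq(n+1)\delta\deg V$. Since $q\geq n+2$,
$$K\geq\binom{m_0+n+1}{n+1}=\frac{m_0+n+1}{n+1}\binom{m_0+n}{n}\geq\delta(L+1).$$
So that bound is at least $L+1$. \hfill$\square$

\end{document}
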